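\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\q}{{\bf Q}}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\ra}{\rightarrow}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of Sharifi's theorem on Soul\'e elements
at irregular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, and put $F = \q(\zeta_p)$ and
$K = \q(\zeta_{p^{\infty}})$. The outer action of $G_{\q}$ on the pro-$p$
fundamental group $\pi_1$ of
${\bf P}^1_{\bar{\q}} \setminus \{0,1,\infty\}$ cuts out a field $\Omega^*$
lying between $K$ and the maximal pro-$p$ extension $\Omega$ of $F$
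unramified outside $p$ \cite{ihara-ann}. Sharifi \cite{sh} proved that
$G = \Gal(\Omega^*/K)$ is not free on its Soul\'e elements if $p$ is irregular
and satisfies Greenberg's conjecture. We give a short proof of this theorem,
and we also recover his results for regular primes.

Our main observation is that, under Greenberg's conjecture, $G$ can be free
only if it equals $H = \Gal(\Omega/K)$. The theorem then comes down to a sign.
If the Soul\'e elements generate $G$, complex conjugation acts on $G^{\ab}$ by
$-1$, whereas for irregular $p$ it does not act on $H^{\ab}$ in this way.

Let $F^mG$ be the kernel of $G \ra \Out(\pi_1/\pi_1(m+1))$, where $\pi_1(m)$
is the lower central series, and let $\chi$ be the cyclotomic character. The
following facts, due to Ihara and Soul\'e, make up the setting of the problem
\cite{ihara-ann,ihara-msri,ihara-pspm}. The $F^mG$ form a central filtration
of $G = F^3G$ with trivial intersection. We write $\mf{g}$ for the associated
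graded $\zp$-Lie algebra, on whose $m$th piece $\Gal(K/\q)$ acts by $\chi^m$.
For odd $m \ge 3$, the Soul\'e character is a $\Gal(K/\q)$-equivariant
homomorphism $\kappa_m \colon G^{\ab} \ra \zp(m)$ such that
\begin{equation} \label{soule}
  \kappa_m(F^mG) \neq 0 \quad \text{and} \quad \kappa_m(F^{m+1}G) = 0.
\end{equation}
A Soul\'e element is any $\sigma_m \in F^mG$ for which $\kappa_m(\sigma_m)$
generates $\kappa_m(F^mG)$. We fix an arbitrary one for each odd $m \ge 3$.

Take symbols $s_m$ of degree $m$ for odd $m \ge 3$. Let $S$ be the free
pro-$p$ group on the $s_m$ (converging to $1$), and let $\mf{s}$ be the free
graded $\zp$-Lie algebra on them. Sending $s_m$ to $\sigma_m$ defines maps
\[
  \Psi \colon S \ra G \quad \text{and} \quad \psi \colon \mf{s} \ra \mf{g}.
\]
Deligne's conjecture for $p$ is the bijectivity of $\psi \otimes \qp$. It is
now known, by the work of Hain and Matsumoto \cite{hm} and Brown \cite{brown}.
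As our proofs do not use that work, we keep the conjecture as a hypothesis.

Let $F_{\infty}$ be the compositum of the $\zp$-extensions of $F$, and put
$\Lambda = \zp[[\Gal(F_{\infty}/F)]]$. Greenberg's conjecture for $p$
\cite{green} predicts that the Galois group of the maximal unramified abelian
pro-$p$ extension of $F_{\infty}$ is pseudo-null over $\Lambda$. We use it in
its standard equivalent form (\cite[Theorem 3 and Corollary 14]{mc}; see also
\cite{ln}):
\begin{equation} \label{ggc}
  Y = \Gal(\Omega/F_{\infty})^{\ab} \text{ is a torsion-free
  $\Lambda$-module.}
\end{equation}
It is known for all $p < 1000$ \cite{sh-unr}. The theorem that we reprove is
\cite[Theorem 3]{sh}.

\begin{theorem}[Sharifi] \label{main}
  Suppose that $p$ is irregular and satisfies Greenberg's conjecture. Then
  neither $\psi$ nor $\Psi$ is an isomorphism. If $p$ satisfies Deligne's
  conjecture as well, then neither map is surjective.
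\end{theorem}

We deduce it from the following criterion, in which the $\sigma_m$ do not
appear and which we have not found in the literature.

\begin{theorem} \label{crit}
  Suppose that $p$ satisfies Greenberg's conjecture. If $G$ is a free pro-$p$
  group, then $\Omega^* = \Omega$.
\end{theorem}

The only earlier proof of Theorem \ref{main} known to us is that of
\cite{sh}, whose method Ishii has adapted to CM elliptic curves \cite{ishii}.
That proof builds special elements $\sigma_m$ by a recursion involving limits
of noncommutative substitutes for idempotents. It checks by means of
cyclotomic units that they are Soul\'e elements, and it shows that the choice
of Soul\'e elements is immaterial. A lemma on generators of free pro-$p$ groups
then carries freeness from $G$ up to $\Gal(\Omega^*/F)$. This contradicts the
theorem of McCallum \cite{mc} (see also \cite{ln}) that, for $p$ as in Theorem
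\ref{main}, the group $\Gal(\Omega/F)$ has no free quotient of rank $(p+1)/2$.

None of these steps is needed here, nor is McCallum's theorem. The idea of
setting (\ref{ggc}) against a free quotient does come from \cite{mc,ln}, and
its application to $G$ is Sharifi's. We carry it out over $K$ in place of $F$,
where it requires only a splitting and Nakayama's lemma. The link between the
surjectivity of $\Psi$ and the even part of $G^{\ab}$ also appears in
\cite[Theorem 11]{sh}, which extends a result of Ihara \cite{ihara-pspm}.

Theorem \ref{crit} is proved in Section \ref{compare} and Theorem \ref{main}
in Section \ref{proofs}. Section \ref{regular}, which is not needed for
either, obtains \cite[Theorems 1 and 2]{sh} in the following form.

\begin{theorem}[Sharifi] \label{reg}
  For regular $p$, the $\sigma_m$ topologically generate $G$, and the
  following are equivalent:
  \begin{enumerate}
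    \item[a.] $p$ satisfies Deligne's conjecture;
    \item[b.] $\psi$ and $\Psi$ are bijective;
    \item[c.] $\psi$ is surjective and $\Omega^* = \Omega$.
  \end{enumerate}
\end{theorem}

\section{Comparison of the two fields} \label{compare}

Throughout, commutator subgroups are closed and homomorphisms are continuous.
If $N$ is a closed normal subgroup of a pro-$p$ group $P$ and $N = [N,P]$,
then $N = 1$, since the finite quotients of $P$ are nilpotent. Freeness will
enter through the following standard fact.

\begin{lemma} \label{split}
  Let $1 \ra N \ra P \ra Q \ra 1$ be an exact sequence of pro-$p$ groups with
  $Q$ free. For each closed subgroup $V$ of $P$ containing $N$, the map
  $N/[N,V] \ra V^{\ab}$ is injective. In particular, if $P^{\ab} \ra Q^{\ab}$
  is injective, then $N = 1$.
\end{lemma}

\begin{proof}
  As $Q$ is free, $P = N \rtimes C$ for some closed subgroup $C$. Then
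  $V = N \rtimes (V \cap C)$, so
  $V^{\ab} = N/[N,V] \times (V \cap C)^{\ab}$. For the last assertion, take
  $V = P$ to get $N = [N,P]$.
\end{proof}

Put $r = (p-1)/2$ and write $\Gal(K/\q) = \Delta \times \Gamma$, where
$\Gamma = \Gal(K/F)$ and $\Delta$ has order $p-1$. Fix a topological generator
$\gamma$ of $\Gamma$, and let $R = \zp[[\Gamma]] = \zp[[T]]$ with
$T = \gamma - 1$. Leopoldt's conjecture holds for $F$ by Brumer's theorem, so
$\Gal(\Omega/F)^{\ab}$ is a finitely generated $\zp$-module of rank $r+1$, and
$\Gal(F_{\infty}/F) \cong \zp^{r+1}$ \cite[\S\S 5.5, 13.1]{wash}. Since
$\Gamma \cong \zp$ is free, we also have
\begin{equation} \label{coinv}
  \Gal(\Omega/F)^{\ab} \cong H^{\ab}/TH^{\ab} \times \zp, \qquad
  \Gal(\Omega^*/F)^{\ab} \cong G^{\ab}/TG^{\ab} \times \zp.
\end{equation}

For a finitely generated module $M$ over a domain $A$ and a prime ideal $I$ of
$A$, Nakayama's lemma for the localization $A_I$ gives
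\begin{equation} \label{rk}
  \rank_A M \le \rank_{A/I} M/IM.
\end{equation}

\begin{lemma} \label{rank}
  The $R$-modules $H^{\ab}$ and $G^{\ab}$ are finitely generated of rank $r$,
  and each of the $r$ odd $\Delta$-eigenspaces of $G^{\ab}$ has positive rank.
  Moreover, $F_{\infty} \subseteq \Omega^*$.
\end{lemma}

\begin{proof}
  By (\ref{coinv}), the $\zp$-module $H^{\ab}/TH^{\ab}$ is finitely generated
  of rank $r$. The compact $R$-module $H^{\ab}$ and its quotient $G^{\ab}$ are
  therefore finitely generated.

  Let $i$ be odd, and let $f \in R$ annihilate the eigenspace of $G^{\ab}$ on
  which $\Delta$ acts by $\chi^i$. For every $m \ge 3$ with
  $m \equiv i \bmod p-1$, the character $\kappa_m$ is nonzero on this
  eigenspace, so $f(\chi(\gamma)^m - 1) = 0$. Having infinitely many zeros in
  $p\zp$, the power series $f$ is zero. Thus each odd eigenspace has positive
  rank, and (\ref{rk}) yields
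  \[
    r \le \rank_R G^{\ab} \le \rank_R H^{\ab}
      \le \rank_{\zp} H^{\ab}/TH^{\ab} = r.
  \]
  It also yields $\rank_{\zp} G^{\ab}/TG^{\ab} \ge r$. By (\ref{coinv}), the
  field $\Omega^*$ then contains a $\zp^{r+1}$-extension of $F$, and the only
  such extension is $F_{\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
  Put $N = \Gal(\Omega/\Omega^*)$ and $V = \Gal(\Omega/F_{\infty})$. These are
  normal in $\Gal(\Omega/F)$, and $N \subseteq V \subseteq H$ by Lemma
  \ref{rank}. Since $H/N = G$ is free, Lemma \ref{split} gives injections
  \[
    N/[N,H] \hookrightarrow H^{\ab} \quad \text{and} \quad
    W = N/[N,V] \hookrightarrow Y
  \]
  of $R$-modules and of $\Lambda$-modules, respectively. The first has
  cokernel $G^{\ab}$. By Lemma \ref{rank}, the $R$-module $N/[N,H]$ is
  therefore finitely generated of rank $0$.

  The kernel $I$ of $\Lambda \ra R$ is generated by the $h - 1$ with
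  $h \in H/V$, so $W/IW = N/[N,H]$. Hence the compact $\Lambda$-module $W$ is
  finitely generated, and it has rank $0$ by (\ref{rk}). As $Y$ is
  torsion-free, $W = 0$. Thus $N = [N,V]$, and $N = 1$.
\end{proof}

\section{Proof of the main result} \label{proofs}

We first compare the actions of complex conjugation $c \in \Delta$ on
$G^{\ab}$ and $H^{\ab}$.

\begin{lemma} \label{odd}
  The map $\Psi^{\ab} \colon S^{\ab} \ra G^{\ab}$ is injective. If $\Psi$ is
  surjective, then $c$ acts on $G^{\ab}$ by $-1$.
\end{lemma}

\begin{proof}
  Let $s = \sum a_m s_m$ be a nonzero element of $S^{\ab} = \prod \zp s_m$,
  and let $k$ be least with $a_k \neq 0$. By (\ref{soule}), we have
  $\kappa_k(\Psi^{\ab}(s)) = a_k \kappa_k(\sigma_k) \neq 0$. This proves the
  injectivity. If $\Psi$ is surjective, it also shows that no nonzero element
  of $G^{\ab}$ is killed by all the $\kappa_m$. But for $x \in G^{\ab}$, every
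  $\kappa_m$ kills $x + cx$, because $m$ is odd.
\end{proof}

The next lemma is an instance of classical reflection.

\begin{lemma} \label{even}
  If $p$ is irregular, then $c$ does not act on $H^{\ab}$ by $-1$.
\end{lemma}

\begin{proof}
  By Kummer's theorem \cite[Theorem 5.34]{wash}, $p$ divides the relative
  class number of $F$. So there is an ideal $\mf{a}$ of $F$ whose class has
  order $p$ and is inverted by $c$. Write $\mf{a}^p = (\alpha)$ and put
  $\beta = \alpha/c(\alpha)$. Then $(\beta)$ is the $p$th power of the
  nonprincipal ideal $\mf{a}/c(\mf{a})$. Hence $F(\beta^{1/p})/F$ is
  unramified outside $p$, and $\beta \notin \mu_p F^{\times p}$. The only
  extension of $F$ of degree $p$ in $K$ is $F(\zeta_p^{1/p})$, so
  $\Gal(K(\beta^{1/p})/K)$ is a quotient of $H^{\ab}$ of order $p$. Since $c$
  inverts both $\beta$ and $\mu_p$, the Kummer pairing shows that $c$ acts
  trivially on this quotient.
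\end{proof}

To pass between $\psi$ and $\Psi$, let $F^mS$ be the closed normal subgroup of
$S$ generated by the iterated commutators of total degree at least $m$ in the
$s_k$, the $s_k$ themselves included. This is a central filtration with
trivial intersection, and its graded Lie algebra is $\mf{s}$
\cite{ihara-pspm}. The map $\Psi$ respects the filtrations and induces $\psi$.
The following formal properties are found in \cite{ihara-pspm} and
\cite[Theorem 9]{sh}; we include a proof.

\begin{lemma} \label{filt}
  If $\psi$ is injective, so is $\Psi$, and if $\psi$ is surjective, so is
  $\Psi$. In either case, the bijectivity of $\Psi$ implies that of $\psi$.
\end{lemma}

\begin{proof}
  If $\psi$ is injective, then $\Psi$ maps $F^mS \setminus F^{m+1}S$ into
  $F^mG \setminus F^{m+1}G$. Hence $\Psi$ is injective and
  $\Psi^{-1}(F^mG) = F^mS$ for all $m$. If $\psi$ is surjective, then
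  $F^mG = \Psi(F^mS) F^nG$ for all $n \ge m$ by induction on $n$, so
  $\Psi(F^mS) = F^mG$ by compactness. In either case, a bijective $\Psi$
  identifies the two filtrations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  If $\Psi$ were an isomorphism, $G$ would be free, and Theorem \ref{crit}
  would give $G = H$. Lemmas \ref{odd} and \ref{even} would then contradict
  each other. So $\Psi$ is not an isomorphism, and by Lemma \ref{filt} neither
  is $\psi$.

  Under Deligne's conjecture, $\psi$ is injective because $\mf{s}$ is
  torsion-free, and then $\Psi$ is injective by Lemma \ref{filt}. Therefore
  neither map is surjective.
\end{proof}

\section{The filtration at regular primes} \label{regular}

Special generators can be avoided for regular primes too. The operators $t$
below play the role of the recursion in \cite{sh}, but we apply them only to
$G^{\ab}$. We use the classical fact that $\Gal(\Omega/F)$ is free pro-$p$ of
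rank $r+1$ when $p$ is regular \cite[(10.7.13)]{nsw}.

\begin{proof}[Proof of Theorem \ref{reg}]
  By (\ref{coinv}), the space $H^{\ab}/(p,T)H^{\ab}$ has dimension $r$. Each
  of the $r$ odd eigenspaces of $H^{\ab}$ contributes to it, by Lemma
  \ref{rank} and Nakayama's lemma. So these eigenspaces are cyclic over $R$,
  and the even ones vanish. A quotient of $R$ of positive rank is $R$ itself,
  so Lemma \ref{rank} also gives $H^{\ab} = G^{\ab}$. This module $X$ is thus
  cyclic over $R[\Delta]$, with $c$ acting by $-1$.

  Let $X_m$ be the image of $F^mG$ in $X$, and let $\tau$ topologically
  generate $\Gal(K/\q)$. Starting from $X_3 = X$, we show by induction that
  $X_m$ is cyclic over $R[\Delta]$, determining $X_m/X_{m+1}$ along the way.
  If $m$ is even, then $c$ acts on $X_m/X_{m+1}$ by both $1$ and $-1$, so
  $X_{m+1} = X_m$. If $m$ is odd, put $t = \tau - \chi(\tau)^m$. Then
  $tX_m \subseteq X_{m+1}$, and $X_m/tX_m$ is cyclic over
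  $R[\Delta]/(t) = \zp$. The map $\kappa_m \colon X_m/tX_m \ra \zp(m)$ is
  nonzero and hence injective. Since $\kappa_m(X_{m+1}) = 0$, it follows that
  $X_{m+1} = tX_m$, which is again cyclic, and that $\sigma_m$ generates
  $X_m/X_{m+1}$ over $\zp$. As the $X_m$ have trivial intersection, the
  $\sigma_m$ topologically generate $X$, and therefore $G$.

  Now $\Psi$ is surjective, and (a) makes $\psi$ injective, so (a) implies (b)
  by Lemma \ref{filt}. The converse is clear. If (b) holds, then $G$ is free
  and $H^{\ab} = G^{\ab}$, so $H = G$ by Lemma \ref{split}, which gives (c).
  If (c) holds, then $G = H$ is free, being a closed subgroup of
  $\Gal(\Omega/F)$. Lemmas \ref{split} and \ref{odd} then show that $\Psi$ is
  bijective, and Lemma \ref{filt} gives (b).
\end{proof}

\begin{thebibliography}{NSW}

\bibitem[B]{brown}
F.~Brown, Mixed Tate motives over ${\bf Z}$,
\emph{Ann.\ of Math.} {\bf 175} (2012), 949--976.

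\bibitem[G]{green}
R.~Greenberg, Iwasawa theory---past and present,
\emph{Adv.\ Stud.\ Pure Math.} {\bf 30} (2001), 335--385.

\bibitem[HM]{hm}
R.~Hain and M.~Matsumoto, Weighted completion of Galois groups and Galois
actions on the fundamental group of ${\bf P}^1 - \{0,1,\infty\}$,
\emph{Compositio Math.} {\bf 139} (2003), 119--167.

\bibitem[I1]{ihara-ann}
Y.~Ihara, Profinite braid groups, Galois representations and complex
multiplications, \emph{Ann.\ of Math.} {\bf 123} (1986), 43--106.

\bibitem[I2]{ihara-msri}
Y.~Ihara, The Galois representation arising from
${\bf P}^1 - \{0,1,\infty\}$ and Tate twists of even degree, in
\emph{Galois groups over ${\bf Q}$}, MSRI Publ.\ {\bf 16} (1989), 299--313.

\bibitem[I3]{ihara-pspm}
Y.~Ihara, Some arithmetic aspects of Galois actions in the pro-$p$ fundamental
group of ${\bf P}^1 - \{0,1,\infty\}$,
\emph{Proc.\ Sympos.\ Pure Math.} {\bf 70} (2002), 247--273.

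\bibitem[Is]{ishii}
S.~Ishii, On the kernels of the pro-$p$ outer Galois representations
associated to once-punctured CM elliptic curves, arXiv:2312.04196.

\bibitem[LN]{ln}
A.~Lannuzel and T.~Nguyen Quang Do, Conjectures de Greenberg et extensions
pro-$p$-libres d'un corps de nombres,
\emph{Manuscripta Math.} {\bf 102} (2000), 187--209.

\bibitem[M]{mc}
W.~McCallum, Greenberg's conjecture and units in multiple $\zp$-extensions,
\emph{Amer.\ J.\ Math.} {\bf 123} (2001), 909--930. Numbering as in
arXiv:math/0007209.

\bibitem[NSW]{nsw}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields},
2nd ed., Springer, 2008.

\bibitem[S1]{sh}
R.~Sharifi, Relationships between conjectures on the structure of pro-$p$
Galois groups unramified outside $p$,
\emph{Proc.\ Sympos.\ Pure Math.} {\bf 70} (2002), 275--284. Numbering as in
arXiv:math/0104116.

\bibitem[S2]{sh-unr}
R.~Sharifi, On Galois groups of unramified pro-$p$ extensions,
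\emph{Math.\ Ann.} {\bf 342} (2008), 297--308.

\bibitem[W]{wash}
L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Springer, 1997.

\end{thebibliography}

\end{document}
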